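\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb F}
\newcommand{\Fq}{\F_q}
\newcommand{\Fm}{\F_{q^m}}
\newcommand{\sat}{s_{q^m/q}}
\newcommand{\bF}{\overline F}
\newcommand{\bL}{\overline L}
\newcommand{\eps}{\varepsilon}
\newcommand{\tl}{\tilde\lambda}
\DeclareMathOperator{\PG}{PG}
\DeclareMathOperator{\Gr}{Gr}

\title{Rank-saturating systems of minimum dimension over large fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\sat(k,\rho)$ be the least $\Fq$-dimension of a rank-$\rho$-saturating system in $\Fm^k$. Equivalently, it is the length of the shortest $\Fm$-linear rank-metric code of redundancy $k$ and covering radius $\rho$. We prove that, for all sufficiently large $q$, this number equals the sphere-covering bound $\lceil mk/\rho\rceil-m+\rho$ whenever $\rho$ does not divide $mk$ and $m\ge 5\rho^3\lceil\log_2m\rceil^2$. There is no other condition on $k$. For large $q$, this determines $\sat(k,\rho)$ in every dimension for every large $m$ coprime to $\rho$. For all remaining parameters and large $q$, we show that the bound is exceeded by at most one.
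\end{abstract}

\tableofcontents

\section*{Introduction}

Many questions on linear codes become geometric once the columns of a generator or parity-check matrix are read as points of a projective space. In the Hamming metric, short codes with given redundancy and covering radius correspond in this way to small saturating sets \cite{CHLL}. For $\Fm$-linear rank-metric codes, point sets are replaced by $q$-systems and their linear sets \cite{ABNR,Ran}.

\bigskip

The covering problem in the rank metric was studied by Gadouleau and Yan \cite{GY} and by Byrne and Ravagnani \cite{BR}. Bonini, Borello and Byrne \cite{BBB} gave it a geometric form. They call an $\Fq$-subspace $U$ of $\Fm^k$ \emph{rank-$\rho$-saturating} if $\rho$ is the least integer such that each vector of $\Fm^k$ is an $\Fm$-linear combination of $\rho$ vectors of $U$. The problem is to find the least dimension $\sat(k,\rho)$ of such a subspace. For $q>2$ they proved
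\begin{equation}\label{eq:old}
\left\lceil\frac{mk}{\rho}\right\rceil-m+\rho\ \le\ \sat(k,\rho)\ \le\ m(k-\rho)+\rho .
\end{equation}
The left-hand side is the sphere-covering bound. For large $m$ and $k>\rho$, the two sides differ by a factor of about $\rho$.

The lower bound is known to be attained in several families. Bartoli, Borello and Marino \cite{BBM} attained it whenever $\rho\mid k$, using Moore matrices. Linear cutting blocking sets over a subfield attain it for $(k,\rho)=(3,2)$ and many even $m$ \cite{BBB,LLMT}. It is not always attained, since $s_{q^4/q}(3,2)=5$. This was shown in \cite{BBM} for large even $q$ and by Zullo \cite{Zul} for all $q$; see \cite{MNV} for more on one-dimensional codes. In \cite[Section 4]{BBM} it is asked for which parameters the bound fails to be tight. Apart from cases with $m=\rho+1$, all the exact values listed in \cite{BBB,BBM} have $\rho\mid mk$. The problem has remained open even in the plane $\PG(2,q^m)$ with $m$ odd, where the lower bound is $(m+5)/2$ and the scattered subspaces used in \cite{BBM} give the upper bound $m+1$.

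Our main result (Theorem \ref{thm:main}) is that there is a number $q_0=q_0(m,\rho)$ such that
\begin{equation}\label{eq:main}
\sat(k,\rho)=\left\lceil\frac{mk}{\rho}\right\rceil-m+\rho
\qquad\text{if}\quad \rho\nmid mk,\quad m\ge5\rho^3\lceil\log_2m\rceil^2,\quad q\ge q_0 .
\end{equation}
This holds in every dimension $k>\rho$, starting from $k=\rho+1$. Thus, for a fixed radius, large $m$ and large $q$, the sphere-covering bound can fail only when $mk/\rho$ is an integer. If $m$ is coprime to $\rho$, for instance a large prime, we obtain $\sat(k,\rho)$ for all $k$. We also show that, for large $q$ and arbitrary $m,k,\rho$, the bound is exceeded by at most one (Theorem \ref{thm:plusone}).

In a system of the dimension given in \eqref{eq:main}, a vector has on average about $q^d$ decompositions, where $d$ can be as small as $1$. The difficulty is to ensure that \emph{every} vector has one. We do this by exhibiting, for each vector, a smooth rational point on a variety whose general points are decompositions of that vector. The Lang--Weil theorem \cite{LW} then provides an actual decomposition. Estimates of Lang--Weil type have been applied to the density of codes that avoid low-rank matrices, for example in \cite{ADKL}. There it suffices to understand a typical linear section, whereas we need to control all the fibres of a map.

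\bigskip

Section \ref{sec:back} collects definitions and algebraic tools. Section \ref{sec:sat} reduces the problem to the range $\rho<k<2\rho$ and gives a first criterion for saturation. Section \ref{sec:bounds} contains the bounds and their consequences. Section \ref{sec:const} gives the construction on which \eqref{eq:main} rests. The last section summarises the values obtained and the cases left open.

\section{Background}\label{sec:back}

Throughout, $q$ is a prime power and $m,k,\rho$ are integers with $2\le\rho\le\min\{k,m\}$. The case $\rho=1$ is settled in \cite{BBB}. We put
\[
n_m(k,\rho):=\left\lceil\frac{mk}{\rho}\right\rceil-m+\rho=\left\lceil\frac{m(k-\rho)}{\rho}\right\rceil+\rho .
\]

\subsection{Rank-metric codes and \emph{q}-systems}

The \emph{rank} of a vector of $\Fm^n$ is the $\Fq$-dimension of the span of its coordinates. An $[n,n-k]_{q^m/q}$ \emph{code} is an $\Fm$-subspace of $\Fm^n$ of codimension $k$. Its \emph{covering radius} is the least $\rho$ such that each of its cosets contains a vector of rank at most $\rho$.

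We need the corresponding geometric notion for an arbitrary field extension $L/F$ of degree $m$. Unless stated otherwise, subspaces, spans and dimensions are taken over $F$. For subspaces $\Lambda\le L$ and $U\le L^k$, we write $\Lambda U$ for the span of the products $\lambda u$ with $\lambda\in\Lambda$ and $u\in U$.

\begin{definition}
A subspace $U\le L^k$ is \emph{$\rho$-covering} if every vector of $L^k$ lies in $\Lambda U$ for some $\Lambda\le L$ of dimension at most $\rho$. Equivalently, every vector is an $L$-linear combination of $\rho$ vectors of $U$. A subspace of $\Fm^k$ is a \emph{rank-$\rho$-saturating system} if it is $\rho$-covering and not $(\rho-1)$-covering.
\end{definition}

\begin{theorem}[{\cite[Theorems 2.5, 3.3 and 3.6]{BBB}}]\label{thm:known}
The following hold.
\begin{itemize}
\item[(a)] Let $U\le\Fm^k$ span $\Fm^k$ over $\Fm$, and let the columns of $G$ be an $\Fq$-basis of $U$. Then $U$ is rank-$\rho$-saturating if and only if the code with parity-check matrix $G$ has covering radius $\rho$.
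\item[(b)] If $q>2$, then $\sat(k,\rho)\ge n_m(k,\rho)$.
\item[(c)] The function $\sat(k,\rho)$ is non-increasing in $\rho$ for $1\le\rho\le\min\{k,m\}$.
\end{itemize}
\end{theorem}

By (c), we have $\sat(k,\rho)\le\dim U$ for every $\rho$-covering subspace $U\le\Fm^k$.

\subsection{Pseudo-finite fields and generic elements}

It is convenient to use the Lang--Weil theorem in the form of a transfer principle. The only properties of a \emph{pseudo-finite field} $F$ that we need are these: $F$ is infinite and perfect, and the $F$-points of any absolutely irreducible variety over $F$ are Zariski dense \cite[Chapters 11 and 20]{FJ}.

\begin{theorem}[Ax \cite{Ax}]\label{thm:ax}
A first-order sentence in the language of rings that holds in every pseudo-finite field holds in $\Fq$ for all but finitely many $q$.
\end{theorem}

Fix $m,k,\rho,n$ and consider the following statement about a field $F$: for each monic irreducible $\varphi\in F[X]$ of degree $m$, there are $n$ vectors spanning a $\rho$-covering subspace of $(F[X]/(\varphi))^k$. This is a first-order sentence. To prove it for all large finite fields, it is therefore enough to prove it for pseudo-finite fields.

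\medskip

\emph{From now on, $F$ is a pseudo-finite field and $L/F$ is an extension of degree $m$.}

\medskip

\begin{lemma}\label{lem:lift}
Let $\Phi:F\times F^M\to F^{M'}$ and $\mu:F\times F^M\to L$ be polynomial maps over $F$. Suppose that $\Phi(0,\cdot)$ is a surjective affine map and has a zero $x_0\in F^M$ with $\mu(0,x_0)\ne0$. Then there is $(\eps,x)\in F\times F^M$ with $\Phi(\eps,x)=0$, $\eps\ne0$ and $\mu(\eps,x)\ne0$.
\end{lemma}

\begin{proof}
At $(0,x_0)$ the Jacobian of $\Phi$ with respect to $x$ has rank $M'$. So the zero set of $\Phi$ is smooth there, and it has a tangent vector with non-zero $\eps$-component. Exactly one absolutely irreducible component passes through this rational point. That component is Galois-stable, hence defined over $F$. Neither $\eps$ nor $\mu$ vanishes identically on it, and its $F$-points are dense.
\end{proof}

Let $\bF$ be an algebraic closure of $F$ and put $\bL:=L\otimes_F\bF$. As an algebra, $\bL\cong\bF^m$. A property holds for a \emph{generic} element of $L^M$ if it holds outside a proper closed subset of the affine space $\bL^M$. Since $F$ is infinite, any finitely many generic properties are satisfied by a common element of $L^M$.

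The next lemma is the dimension count of Heintz and Schnorr \cite{HS}.

\begin{lemma}\label{lem:generic}
Let $\mathcal C$ be a constructible cone of dimension at most $m$ in a finite-dimensional space of polynomials in $M$ variables over $\bF$. At a generic element of $L^M$, no non-zero member of $\mathcal C$ vanishes. In particular, evaluation at a generic element is injective on any given $F$-space of polynomials of dimension at most $m$.
\end{lemma}

\begin{proof}
An element of $\bL^M$ is an $m$-tuple of points of $\bF^M$, and a polynomial vanishes at the element exactly when it vanishes at all $m$ points. The zeros in $\bL^M$ of one non-zero polynomial therefore have codimension at least $m$. Up to scalars, the non-zero members of $\mathcal C$ form a family of dimension at most $m-1$. So the union of their zero sets is not dense.
\end{proof}

Given $\theta$ with $L=F(\theta)$, we write $P_t:=\langle1,\theta,\dots,\theta^{t-1}\rangle$ for $0\le t\le m$. We identify $P_t$ with the space of polynomials of degree less than $t$.

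\begin{lemma}\label{lem:compl}
If $Y\le L$ has dimension $m-t$, then $L=Y\oplus\chi P_t$ for some $\chi\in L^*$.
\end{lemma}

\begin{proof}
In $\bL\cong\bF^m$, take the determinant of a basis of $Y$ together with $\chi,\chi\theta,\dots,\chi\theta^{t-1}$. Its Laplace expansion is $\sum_{|I|=t}\pm\,y_I v_I\prod_{i\in I}\chi_i$. Here the $y_I$ are the maximal minors of the basis of $Y$, which are not all zero. The $v_I$ are Vandermonde determinants in the distinct coordinates of $\theta$, so none of them is zero. The determinant is thus a non-zero polynomial in $\chi$, and a generic $\chi$ works.
\end{proof}

\section{Saturating systems and linear relations}\label{sec:sat}

Our first reduction is the Moore matrix argument of \cite[Section 2]{BBM}.

\begin{lemma}\label{lem:moore}
If $U\le\Fm^k$ is $\rho$-covering, then $\Fm^{k+\rho}$ has a $\rho$-covering subspace of dimension $\dim U+m$.
\end{lemma}

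\begin{proof}
Let $M:=\{(x,x^q,\dots,x^{q^{\rho-1}}):x\in\Fm\}$, and let $\Lambda\le\Fm$ have basis $\lambda_1,\dots,\lambda_\rho$. The equations $\sum_a\lambda_ax_a^{q^i}=y_i$, for $0\le i<\rho$, are equivalent to $\sum_a\lambda_a^{q^{-i}}x_a=y_i^{q^{-i}}$. This linear system has an invertible Moore matrix. Hence $\Lambda M=\Fm^\rho$ for every $\Lambda$ of dimension $\rho$, and $U\oplus M$ is $\rho$-covering.
\end{proof}

We have $n_m(k+\rho,\rho)=n_m(k,\rho)+m$, and $\Fq^\rho$ is $\rho$-covering in $\Fm^\rho$. It is therefore enough to treat $k=\rho+j$ with $1\le j<\rho$. We next use one coordinate to normalise the vector that is to be covered.

\begin{definition}
A subspace $V\le L^{k-1}$ \emph{reaches} $v\in L^{k-1}$ if there are $\Lambda\le L$ of dimension at most $\rho$ and a non-zero $\mu\in\Lambda$ such that $\mu v\in\Lambda V$.
\end{definition}

Since $\mu\in\Lambda$, if $V$ reaches $v$ then it reaches every vector of $v+V$.

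\begin{lemma}\label{lem:reach}
If $V$ reaches every vector of $L^{k-1}$, then $U:=F\oplus V\le L\oplus L^{k-1}$ is $\rho$-covering.
\end{lemma}

\begin{proof}
Let $\mu v\in\Lambda V$ with $0\ne\mu\in\Lambda$. Then both $(0,v)$ and $(1,v)$ lie in $(\mu^{-1}\Lambda)U$. Every vector of $L^k$ is an $L$-multiple of a vector of one of these two forms.
\end{proof}

We shall reach vectors by perturbing a linear relation among $\rho$ vectors of $V$.

\begin{definition}
Let $J\ge1$, $e\in L^J$ and $\lambda=(\lambda_1,\dots,\lambda_\rho)\in L^\rho$ with $\lambda_1=1$. The \emph{frame} of $(\lambda,e)$ consists of the vectors
\[
f_1:=-\bigl(\lambda_2e,(\lambda_3,\dots,\lambda_\rho)\bigr),\qquad f_2:=(e,0)
\]
of $L^J\oplus L^{\rho-2}$, together with the standard basis $f_3,\dots,f_\rho$ of $0\oplus L^{\rho-2}$.
\end{definition}

For any $\tl\in L^\rho$ with $\tl_1=1$, we have
\begin{equation}\label{eq:frame}
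\sum_{a=1}^\rho\tl_af_a=\bigl((\tl_2-\lambda_2)e,\ (\tl_3-\lambda_3,\dots,\tl_\rho-\lambda_\rho)\bigr).
\end{equation}
For $\alpha\in F^\rho$ we write $\alpha\cdot\tl:=\sum_a\alpha_a\tl_a$.

\begin{proposition}\label{prop:easy}
Let $V\le L^J\oplus L^{\rho-2}$ contain the frame of $(\lambda,e)$ and a finite list $\mathcal X$ of vectors. Let $\Lambda:=\langle\lambda_1,\dots,\lambda_\rho\rangle$, and let $X$ be the span of the $L^J$-components of the vectors in $\mathcal X$. If $\Lambda X+Le=L^J$, then $V$ reaches every vector.
\end{proposition}

\begin{proof}
Fix $v$. Take unknowns $\eps\in F$, $\xi_2,\dots,\xi_\rho\in L$, and $\alpha_u\in F^\rho$ for $u\in\mathcal X$. Put $\tl:=\lambda+\eps(0,\xi_2,\dots,\xi_\rho)$. By \eqref{eq:frame},
\[
\sum_a\tl_af_a+\eps\sum_{u\in\mathcal X}(\alpha_u\cdot\tl)u-\eps v=\eps\,\Phi
\]
for a polynomial map $\Phi$. At $\eps=0$, this map is
\[
\bigl(\xi_2e,(\xi_3,\dots,\xi_\rho)\bigr)+\sum_{u\in\mathcal X}(\alpha_u\cdot\lambda)u-v,
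\]
which is affine and, by hypothesis, surjective. Lemma \ref{lem:lift}, with $\mu=1$, gives a zero of $\Phi$ with $\eps\ne0$. Then $\eps v\in\tilde\Lambda V$, where $\tilde\Lambda:=\langle\tl_1,\dots,\tl_\rho\rangle$ contains $\eps=\eps\tl_1$.
\end{proof}

\section{Bounds on the minimum dimension}\label{sec:bounds}

Proposition \ref{prop:easy} already comes within one of the lower bound. To see this we need a special case of Rosenbrock's theorem on controllability indices \cite{Ros}, of which we give a direct proof.

\begin{lemma}\label{lem:ros}
Let $L=F(\theta)$ and $\Lambda:=P_\rho$. For every $j\ge0$ there is $X\le L^j$ with $\dim X\le\lceil mj/\rho\rceil$ and $\Lambda X=L^j$.
\end{lemma}

\begin{proof}
We show by induction that there are $X_j\le L^j$, spanned by $\lfloor mj/\rho\rfloor$ vectors, and $u_j\in L^j$ such that
\[
\dim\Lambda X_j=\rho\lfloor mj/\rho\rfloor\qquad\text{and}\qquad\Lambda X_j+\Lambda u_j=L^j .
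\]
Then $X:=X_j$ works if $\rho\mid mj$, and $X:=X_j+Fu_j$ works otherwise. The case $j=0$ is trivial.

Let $c:=mj-\rho\lfloor mj/\rho\rfloor$. The space $\Lambda':=\{\mu\in\Lambda:\mu u_j\in\Lambda X_j\}$ has dimension $\rho-c$. By Lemma \ref{lem:compl}, $L=\Lambda'\oplus\chi P_{m-\rho+c}$ for some $\chi$. Put $t:=\lfloor(m-\rho+c)/\rho\rfloor$. Let $X_{j+1}$ be spanned by $X_j\oplus0$, by $(u_j,1)$, and by the vectors $(0,\chi\theta^{\rho i})$ with $0\le i<t$. This makes $\lfloor m(j+1)/\rho\rfloor$ generators.

The space $\Lambda X_{j+1}$ projects onto $L^j$ and contains $0\oplus(\Lambda'\oplus\chi P_{\rho t})$. Its dimension is therefore at least $mj+\rho-c+\rho t=\rho\lfloor m(j+1)/\rho\rfloor$, which is the largest possible value. Finally, take $u_{j+1}:=(0,\chi\theta^{\rho t})$.
\end{proof}

\begin{theorem}\label{thm:plusone}
For all $m\ge\rho\ge2$ there is $q_0$ such that, for all $q\ge q_0$ and all $k\ge\rho$,
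\[
n_m(k,\rho)\le\sat(k,\rho)\le n_m(k,\rho)+1 .
\]
\end{theorem}

\begin{proof}
The lower bound is Theorem \ref{thm:known}(b). For the upper bound, let $k=\rho+j$ with $1\le j<\rho$. Apply Proposition \ref{prop:easy} with $J=j+1$, $e=(1,0,\dots,0)$ and $\lambda=(1,\theta,\dots,\theta^{\rho-1})$. As $\mathcal X$, take a basis of the space given by Lemma \ref{lem:ros}, placed in the last $j$ coordinates of $L^J$. We obtain $V\le L^{k-1}$ of dimension at most $\rho+\lceil mj/\rho\rceil=n_m(k,\rho)$ that reaches every vector. By Lemma \ref{lem:reach} and Theorem \ref{thm:ax}, for large $q$ there is a $\rho$-covering subspace of $\Fm^k$ of dimension at most $n_m(k,\rho)+1$. Only finitely many $j$ are involved, and Lemma \ref{lem:moore} gives all other $k$.
\end{proof}

\begin{remark}
The upper bound is attained for $(m,k,\rho)=(4,3,2)$ by \cite{Zul}, so it cannot be lowered for all parameters.
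\end{remark}

We come to the main result.

\begin{theorem}\label{thm:main}
Let $m\ge\rho\ge2$ satisfy
\begin{equation}\label{eq:hyp}
m\ge5\rho^3\lceil\log_2m\rceil^2 .
\end{equation}
There is $q_0=q_0(m,\rho)$ such that, for all $q\ge q_0$ and all $k>\rho$ with $\rho\nmid mk$,
\[
\sat(k,\rho)=\left\lceil\frac{mk}{\rho}\right\rceil-m+\rho .
\]
\end{theorem}

\begin{proof}
Let $k=\rho+j$ with $1\le j<\rho$ and $\rho\nmid mj$. Theorem \ref{thm:const} below gives $V\le L^{k-1}$, spanned by $n_m(k,\rho)-1$ vectors, that reaches every vector. By Lemma \ref{lem:reach} and Theorem \ref{thm:ax}, for large $q$ there is a $\rho$-covering subspace of $\Fm^k$ of dimension at most $n_m(k,\rho)$. Lemma \ref{lem:moore} extends this to all $k>\rho$ with $\rho\nmid mk$, with a threshold on $q$ that does not depend on $k$. The reverse inequality is Theorem \ref{thm:known}(b).
\end{proof}

For fixed $\rho$, condition \eqref{eq:hyp} holds for all $m\ge m_0(\rho)$, where $m_0(\rho)=O(\rho^3\log^2\rho)$. For $\rho=2$ it holds for all $m\ge6760$.

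\begin{corollary}\label{cor:coprime}
Suppose that \eqref{eq:hyp} holds, that $\gcd(m,\rho)=1$, and that $q$ is large in terms of $m$ and $\rho$. Then $\sat(k,\rho)=n_m(k,\rho)$ for every $k\ge\rho$. In particular, $\sat(3,2)=(m+5)/2$ for every odd $m>6760$ and all sufficiently large $q$.
\end{corollary}

\begin{proof}
If $\rho\nmid k$, then $\rho\nmid mk$ and Theorem \ref{thm:main} applies. If $\rho\mid k$, apply Lemma \ref{lem:moore} repeatedly to $\Fq^\rho$, as in \cite{BBM}.
\end{proof}

\begin{corollary}\label{cor:codes}
Suppose that \eqref{eq:hyp} holds and that $q$ is large in terms of $m$ and $\rho$. Let $n\ge k\ge\rho$. An $[n,n-k]_{q^m/q}$ code of covering radius at most $\rho$ exists if $\rho(n+m-\rho)>mk$, and does not exist if $\rho(n+m-\rho)<mk$.
\end{corollary}

\begin{proof}
Such a code exists exactly when $n\ge\sat(k,\rho)$, by Theorem \ref{thm:known}(a) and (c), since a parity-check matrix may be padded with zero columns. The first inequality means that $n\ge n_m(k,\rho)$ if $\rho\nmid mk$, and that $n\ge n_m(k,\rho)+1$ if $\rho\mid mk$. The second means that $n<n_m(k,\rho)$. Now apply Theorems \ref{thm:plusone} and \ref{thm:main}.
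\end{proof}

\section{The construction}\label{sec:const}

This section proves the following statement.

\begin{theorem}\label{thm:const}
Assume \eqref{eq:hyp}. Let $k=\rho+j$ with $1\le j<\rho$ and $\rho\nmid mj$, and let $n:=n_m(k,\rho)$. There is a subspace $V\le L^{k-1}$, spanned by $n-1$ vectors, that reaches every vector of $L^{k-1}$.
\end{theorem}

We first describe the idea. Proposition \ref{prop:easy} uses the same relation for every vector $v$, and this costs one extra generator. Without that generator, the linearised equations miss a few dimensions. These have to be supplied by the multiples $\mu v$ of $v$ itself, and for any single relation this fails for some $v$. We therefore build in a choice among $2^w$ approximate relations, indexed by $b\in\{0,1\}^w$. The choice costs nothing in the dimension count, because each new unknown $b_i$ is used to solve one equation, whose leading part is $b_i^2-b_i=0$. The construction is carried out twice, so that vectors which are exceptional for one copy are handled by the other.

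\subsection{The system}

Put
\[
d:=\rho(n-\rho)-mj,\qquad r:=\rho+1-d,\qquad \ell:=\lceil\log_2m\rceil,\qquad w:=\rho\ell,\qquad p_0:=2(w^2+3w+3).
\]
Since $\rho\nmid mj$, we have $1\le d<\rho$, and so $2\le r\le\rho$. Let $p$ be the integer with $p_0\le p<p_0+j$ for which $j$ divides $n-1-\rho-p$. Put
\[
N:=\frac{n-1-\rho-p}{j},\qquad B:=\rho p-1,\qquad A:=B+r .
\]

\begin{lemma}\label{lem:num}
We have $2\rho(p+1)\le m$, $N\ge2$ and $\rho Nj=mj-A$. In particular, $A<m$.
\end{lemma}

\begin{proof}
Condition \eqref{eq:hyp} forces $\ell\ge11$, so $w\ge22$ and $w\ge\rho+5$. Hence
\[
p+1\le2w^2+6w+5+\rho\le2w^2+7w\le\tfrac52w^2,
\]
and $2\rho(p+1)\le5\rho^3\ell^2\le m$. It follows that $A<\rho(p+1)<m$. Next, $Nj\ge mj/\rho-(p+1)\ge mj/(2\rho)$, so $N\ge2$. Finally, $\rho Nj=mj+d-\rho-\rho p=mj-A$.
\end{proof}

The system depends on the following \emph{parameters}. For $h\in\{1,2\}$ we take
\[
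\lambda_{h,2},\dots,\lambda_{h,\rho}\in L,\qquad \omega_{h,0},\dots,\omega_{h,w}\in L,\qquad \eta_{h,0},\dots,\eta_{h,w}\in L,\qquad \sigma_h\in L,\qquad e_h\in L^j .
\]
We also take $x_1,\dots,x_{Nj-2}\in L^j$ and $\pi_1,\dots,\pi_{p-p_0}\in L$. Put $\lambda_{h,1}:=1$, $\gamma_h:=\lambda_{h,2}$ and $h':=3-h$.

Write $L^{k-1}=L\oplus L^j\oplus L^{\rho-2}$. Let $f_{h,1},f_{h,2},f_3,\dots,f_\rho$ be the frame of $((\lambda_{h,a})_a,e_h)$, placed in $0\oplus L^j\oplus L^{\rho-2}$. Let $V$ be spanned by the following vectors, where $h$ takes both values:
\begin{itemize}
\item[(V1)] $f_{h,1}$, $f_{h,2}$ and $f_3,\dots,f_\rho$;
\item[(V2)] $(0,x_i,0)$ for $1\le i\le Nj-2$;
\item[(V3)] $(\gamma_h\omega_{h,i},\ \eta_{h,i}e_h,\ 0)$ and $(\omega_{h,i},0,0)$ for $0\le i\le w$;
\item[(V4)] $(\omega_{h,0}\eta_{h,0},\ \sigma_he_h,\ 0)$,\\
$(\omega_{h,i}\eta_{h,i'},0,0)$ for $0\le i\le w$, $1\le i'\le w$, $i\ne i'$, and\\
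$(\omega_{h,i}(\eta_{h,0}+\eta_{h,i}),0,0)$ for $1\le i\le w$;
\item[(V5)] $(\pi_i,0,0)$ for $1\le i\le p-p_0$.
\end{itemize}
For each $h$ there are $2(w+1)$ vectors of type (V3) and $w^2+w+1$ of type (V4). So the list $\mathcal A$ of all vectors of types (V3)--(V5) has length $p$. The total number of generators is $(\rho+2)+(Nj-2)+p=n-1$.

Let $\mathcal X_h$ be the list of the $Nj$ vectors $f_{h',1}$, $f_{h',2}$ and $(0,x_i,0)$. The span of their middle components is
\[
X_h:=\langle\gamma_{h'}e_{h'},\ e_{h'},\ x_1,\dots,x_{Nj-2}\rangle\le L^j .
\]
Let $Z\le L$ be the span of the first coordinates of the vectors in $\mathcal A$. It is the projection of $V$ to the first coordinate. Define
\begin{align*}
\Lambda_h&:=\langle\lambda_{h,1},\dots,\lambda_{h,\rho}\rangle, &
K_h&:=\{\xi\in L:\xi e_h\in\Lambda_hX_h\},\\
E_h&:=\langle\omega_{h,i}\eta_{h,i}:1\le i\le w\rangle, &
T_h&:=\Lambda_hZ+E_h .
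\end{align*}
For $b\in\{0,1\}^w$, put
\[
g_h(b):=\omega_{h,0}+\sum_{i=1}^wb_i\,\omega_{h,i}.
\]

\subsection{The choice of parameters}

Replace the parameters $\lambda_{h,a}$ (with $a\ge2$), $\omega_{h,i}$, $\eta_{h,i}$ and $\pi_i$ by independent indeterminates. Let $\hat\Lambda_h$, $\hat Z$, $\hat E_h$ and $\hat T_h$ be the resulting $F$-spaces of polynomials. The spaces $\Lambda_h$, $Z$, $E_h$ and $T_h$ are their images under evaluation.

\begin{lemma}\label{lem:formal}
The following hold.
\begin{itemize}
\item[(a)] We have $\dim\hat T_h=B$. For $h=1$ this remains true after the substitution
\begin{equation}\label{eq:subst}
\gamma_1=\theta^{(\rho-1)N},\qquad \lambda_{1,a}=\theta^{(a-2)N}\quad(3\le a\le\rho),\qquad \gamma_2=\theta,
\end{equation}
where $\theta$ is a new indeterminate.
\item[(b)] Let $0\ne\mu_h\in\hat\Lambda_h$ and $t_h\in\hat T_h$ for $h=1,2$. If $\mu_2t_1=\mu_1t_2$, then $t_1\in\mu_1\hat Z$.
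\end{itemize}
\end{lemma}

\begin{proof}
(a) In both situations,
\[
\dim\hat\Lambda_h=\rho,\qquad\dim(\hat\Lambda_h+\gamma_h\hat\Lambda_h)=2\rho-1,\qquad\dim(\hat\Lambda_h+\gamma_{h'}\hat\Lambda_h)=2\rho .
\]
After \eqref{eq:subst}, this is because $\hat\Lambda_1=\langle\theta^{aN}:0\le a<\rho\rangle$ and $N\ge2$.

Now separate terms according to the monomials in the $\omega$'s, $\eta$'s and $\pi$'s. The vectors (V3) contribute $(w+1)(2\rho-1)+(w+1)2\rho$ to $\dim\hat T_h$. For each index $h$, the first coordinates of the vectors (V4), together with the $w$ generators of $\hat E_h$, form a basis of the span of all products $\omega_{h,i}\eta_{h,i'}$. So each vector of type (V4) or (V5) contributes $\rho$, and $\hat E_h$ contributes $w$. The total is $\rho p-(w+1)+w=B$.

(b) Give degree $(1,0)$ to the $\omega_{1,i}$ and the $\pi_i$, degree $(0,1)$ to the $\omega_{2,i}$, and degree $(0,0)$ to the other indeterminates. Then $\hat Z=\hat Z_1\oplus\hat Z_2$, with summands of degrees $(1,0)$ and $(0,1)$. Accordingly, write $t_h=t_h'+t_h''$ with
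\[
t_h'\in\hat\Lambda_h\hat Z_h+\hat E_h,\qquad t_h''\in\hat\Lambda_h\hat Z_{h'} .
\]
The hypothesis splits into $\mu_2t_1'=\mu_1t_2''$ and $\mu_2t_1''=\mu_1t_2'$.

Write $\mu_2=\sum_ac_a\lambda_{2,a}$ with $c_a\in F$, and $t_2''=\sum_a\lambda_{2,a}z_a$ with $z_a\in\hat Z_1$. None of $t_1'$, $\mu_1$ and the $z_a$ involves the indeterminates $\lambda_{2,2},\dots,\lambda_{2,\rho}$. Comparing coefficients in the first equation gives $c_at_1'=\mu_1z_a$ for all $a$. Some $c_a$ is non-zero, so $t_1'\in\mu_1\hat Z_1$.

By symmetry, the second equation gives $t_2'\in\mu_2\hat Z_2$. Substituting this back into that equation, we get $t_1''\in\mu_1\hat Z_2$.
\end{proof}

\begin{proposition}\label{prop:choice}
The parameters can be chosen so that \textup{(P1)--(P3)} below hold for $h=1,2$, and \textup{(P4)} holds.
\begin{itemize}
\item[(P1)] We have $\dim\Lambda_h=\rho$, $\dim T_h=B$, $\dim K_h=m-A$ and $\Lambda_hX_h+Le_h=L^j$.
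\item[(P2)] For each subspace $Y$ of dimension $A$ with $T_h\le Y\le L$, there is $b\in\{0,1\}^w$ such that $Y+g_h(b)K_h=L$.
\item[(P3)] For each $b\in\{0,1\}^w$, we have $g_h(b)\sigma_h\notin T_h+g_h(b)K_h$.
\item[(P4)] For each $z\in L\setminus Z$, there is $h$ such that $\Lambda_hz\cap T_h=0$.
\end{itemize}
\end{proposition}

\begin{proof}
\emph{Step 1: an open condition implying \textup{(P1)} and \textup{(P2)}.} Let the parameters range over $\bL$ and take spans over $\bF$. The parameters then form an affine space over $\bF$. Fix $h$ and consider the conditions
\begin{equation}\label{eq:rank}
\dim T_h=B,\qquad\dim\Lambda_hX_h=\rho Nj,\qquad\Lambda_hX_h+\bL e_h=\bL^j .
\end{equation}
By Lemma \ref{lem:formal}(a), we always have $\dim T_h\le B$. So these are conditions of maximal rank, and they define an open set. On this set $\dim\Lambda_h=\rho$, and $K_h$ is the kernel of a surjection from $\bL$ onto $\bL^j/\Lambda_hX_h$. The latter space has dimension $A$ by Lemma \ref{lem:num}. Hence $\dim K_h=m-A$, and $T_h$ and $K_h$ define morphisms to Grassmannians.

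Let $\mathcal O$ be the set of all
\[
\bigl(T,K,(g_b)_b\bigr)\in\Gr(B,\bL)\times\Gr(m-A,\bL)\times\bL^{\,2^w}
\]
such that, for every $Y\in\Gr(A,\bL)$ containing $T$, some $b$ satisfies $Y+g_bK=\bL$. The conditions ``$T\le Y$'' and ``$Y+g_bK\ne\bL$ for all $b$'' are closed, and $\Gr(A,\bL)$ is projective. So the complement of $\mathcal O$ is closed.

It follows that the parameters satisfying \eqref{eq:rank} and $(T_h,K_h,(g_h(b))_b)\in\mathcal O$ form an open set $\mathcal U_h$. Its $F$-rational points satisfy (P1) and (P2) for this $h$.

\medskip

\emph{Step 2: the set $\mathcal U_h$ is non-empty.} By symmetry we may take $h=1$. We make the substitution \eqref{eq:subst}. By Lemmas \ref{lem:formal}(a) and \ref{lem:generic}, we can choose $\theta$ and all the $\omega$'s, $\eta$'s and $\pi$'s in $L$ so that $L=F(\theta)$ and $\dim T_1=B$.

Choose $\zeta_1,\dots,\zeta_\ell\in F$ whose $2^\ell$ subset sums are distinct, and let $\Sigma$ be the set of these sums. Put
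\[
\omega_0^*:=\theta^r,\qquad \omega^*_{i\ell+t}:=\zeta_t\theta^i\quad(0\le i<r,\ 1\le t\le\ell),\qquad \omega_i^*:=0\quad(r\ell<i\le w).
\]
As $b$ varies, $g^*(b):=\omega_0^*+\sum_ib_i\omega_i^*$ runs through all monic polynomials in $\theta$ of degree $r$ whose other coefficients lie in $\Sigma$.

Now replace each $\omega_{1,i}$ by $(1-\kappa)\omega_i^*+\kappa\omega_{1,i}$, where $\kappa$ is a scalar. The resulting space $T_1(\kappa)$ has dimension $B$ for $\kappa=1$, and hence for all but finitely many $\kappa$. The rational map $\kappa\mapsto T_1(\kappa)$ from the affine line to the Grassmannian is defined over $F$ and extends to a morphism. Let $T^*\le L$ be its value at $\kappa=0$. By Lemma \ref{lem:compl}, there is $\chi\in L^*$ such that
\begin{equation}\label{eq:window}
L=T^*\oplus\chi P_{m-B}.
\end{equation}

The parameters $e_1,e_2,x_i$ do not occur in $T_1$, and we choose them now. Put $D:=m-\rho N$, so that $A=jD$. Take $e_2:=(1,0,\dots,0)$. Since $N\ge2$, the vectors $e_2$ and $\gamma_2e_2=\theta e_2$ can be completed by $x_1,\dots,x_{Nj-2}$ to a basis of $(P_N)^j$. Then $\Lambda_1X_1=(P_{m-D})^j$, which has dimension $\rho Nj$. Take
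\[
e_1:=\chi^{-1}\bigl(1,\theta^D,\dots,\theta^{(j-1)D}\bigr).
\]
Let $0\le i<j$ and $\xi\in P_{m-iD}$. The polynomial $\theta^{iD}\xi$ has degree less than $m$, so it lies in $P_{m-D}$ if and only if $\xi\in P_{m-(i+1)D}$. Induction on $i$ gives
\[
K_1=\chi P_{m-A}.
\]
The map $L\to L^j/\Lambda_1X_1$, $\xi\mapsto\xi e_1$, therefore has rank $A$ and is surjective. So \eqref{eq:rank} holds for all but finitely many $\kappa$.

We claim that $(T^*,K_1,(g^*(b))_b)\in\mathcal O$. Extend scalars to $\bF$, and let $Y\ge T^*$ have dimension $A=B+r$. By \eqref{eq:window}, $Y=T^*\oplus\chi Y_0$ for an $r$-dimensional space $Y_0\le P_{m-B}$ of polynomials. If $G$ is monic of degree $r$, then $GP_{m-A}\le P_{m-B}$. Thus $Y+GK_1=\bL$ if and only if
\begin{equation}\label{eq:split}
Y_0\oplus GP_{m-A}=P_{m-B}.
\end{equation}
Condition \eqref{eq:split} says that a determinant is non-zero, and this determinant is a polynomial of degree at most $m-A$ in the coefficients of $G$. It is not the zero polynomial. Indeed, there are $r$ distinct points of $\bF$ such that no non-zero element of $Y_0$ vanishes at all of them, and \eqref{eq:split} holds when $G$ has these roots. Since $|\Sigma|=2^\ell>m-A$, the determinant is non-zero at some point of $\Sigma^r$. This proves the claim.

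As $\mathcal O$ is open and $K_1$ does not depend on $\kappa$, our parameters lie in $\mathcal U_1$ for all but finitely many $\kappa$.

\medskip

\emph{Step 3: property \textup{(P4)} is generic.} Consider the polynomials $\mu_2t_1-\mu_1t_2$ with $\mu_h\in\hat\Lambda_h\otimes\bF$ and $t_h\in\hat T_h\otimes\bF$. They form a constructible cone of dimension at most $2\rho+2B$, which is at most $m$ by Lemma \ref{lem:num}. By Lemma \ref{lem:generic}, no non-zero member of this cone vanishes at generic parameters.

For such parameters, suppose that $\Lambda_hz\cap T_h\ne0$ for both $h$. Then there are $\mu_h\in\hat\Lambda_h$ and $t_h\in\hat T_h$ whose values in $L$ satisfy $\mu_hz=t_h\ne0$. The polynomial $\mu_2t_1-\mu_1t_2$ vanishes at the parameters, so it is zero. Lemma \ref{lem:formal}(b) gives $t_1\in\mu_1\hat Z$. Evaluating and dividing by $\mu_1$, we get $z\in Z$.

\medskip

\emph{Step 4: property \textup{(P3)}.} By Steps 1--3, generic parameters satisfy (P1), (P2) and (P4). They also satisfy $g_h(b)\ne0$ for all $h$ and $b$. None of these properties involves $\sigma_1$ or $\sigma_2$. Each subspace $g_h(b)^{-1}T_h+K_h$ has dimension at most $B+m-A=m-r<m$. Since $F$ is infinite, we may choose $\sigma_h$ outside all of them.
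\end{proof}

\subsection{Reaching every vector}

\begin{proof}[Proof of Theorem \ref{thm:const}]
Choose the parameters as in Proposition \ref{prop:choice}, and let $v\in L^{k-1}$ have first coordinate $z$.

Suppose first that $z\in Z$. After subtracting a vector of $V$, we may assume that $z=0$. By (P1), Proposition \ref{prop:easy} applies in $0\oplus L^j\oplus L^{\rho-2}$ to the first frame and the list $\mathcal X_1$. So $V$ reaches $v$.

Now let $z\notin Z$. By (P4), we can fix $h$ with $\Lambda_hz\cap T_h=0$, and we drop the index $h$ from the notation. The space $T+\Lambda z$ has dimension $B+\rho\ge A$. Apply (P2) to an $A$-dimensional subspace of it containing $T$. We obtain $b\in\{0,1\}^w$ such that $g:=g(b)$ satisfies
\begin{equation}\label{eq:onto}
T+\Lambda z+gK=L .
\end{equation}

Take unknowns
\[
\eps\in F,\qquad c_1,\dots,c_w\in F,\qquad\xi\in L,\qquad\xi'=(\xi_3,\dots,\xi_\rho)\in L^{\rho-2},
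\]
together with $\alpha_0\in F^\rho$ and one unknown $\alpha_u\in F^\rho$ for each member $u$ of the lists $\mathcal X$ and $\mathcal A$. Put $\tilde b_0:=1$, and $\tilde b_i:=b_i+\eps c_i$ for $1\le i\le w$. Define
\[
\tilde g:=\sum_{i=0}^w\tilde b_i\omega_i,\qquad\tilde\eta:=\sum_{i=0}^w\tilde b_i\eta_i,
\]
\[
\tl_1:=1,\qquad\tl_2:=\gamma-\eps\tilde\eta+\eps^2\xi,\qquad\tl_a:=\lambda_a+\eps^2\xi_a\quad(3\le a\le\rho).
\]
Let $\tilde\Lambda:=\langle\tl_1,\dots,\tl_\rho\rangle$. We write down three elements of $\tilde\Lambda V$. The frame gives, by \eqref{eq:frame},
\[
R_1:=\sum_a\tl_af_a=\bigl(0,\ (-\eps\tilde\eta+\eps^2\xi)e,\ \eps^2\xi'\bigr).
\]
The vectors (V3) give
\[
R_2:=\eps\sum_{i=0}^w\tilde b_i\Bigl[(\gamma\omega_i,\eta_ie,0)-\tl_2(\omega_i,0,0)\Bigr]
=\bigl(\eps^2\tilde g\tilde\eta-\eps^3\tilde g\xi,\ \eps\tilde\eta e,\ 0\bigr).
\]
For the third element, put $Q:=\sum_{i=1}^w(\tilde b_i^2-\tilde b_i)\omega_i\eta_i$. Then
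\[
\tilde g\tilde\eta-Q=\omega_0\eta_0+\sum_{i'\ge1,\ i\ne i'}\tilde b_i\tilde b_{i'}\,\omega_i\eta_{i'}+\sum_{i=1}^w\tilde b_i\,\omega_i(\eta_0+\eta_i).
\]
So an $F$-linear combination of the vectors (V4) gives
\[
R_3:=-\eps^2\bigl(\tilde g\tilde\eta-Q,\ \sigma e,\ 0\bigr).
\]
Adding the three elements, we find
\[
R_1+R_2+R_3=\bigl(\eps^2Q-\eps^3\tilde g\xi,\ \eps^2(\xi-\sigma)e,\ \eps^2\xi'\bigr).
\]
Since $b_i^2=b_i$, we have $\tilde b_i^2-\tilde b_i=\eps(2b_i-1)c_i+\eps^2c_i^2$. In particular, $Q$ is divisible by $\eps$.

Consider the vector
\[
R:=R_1+R_2+R_3+\eps^2\sum_{u\in\mathcal X}(\alpha_u\cdot\tl)u+\eps^3\sum_{u\in\mathcal A}(\alpha_u\cdot\tl)u-\eps^3(\alpha_0\cdot\tl)v .
\]
The vectors of $\mathcal X$ have first coordinate zero. Hence $R=(\eps^3\Phi_1,\eps^2\Phi_2,\eps^2\Phi_3)$ for a polynomial map $\Phi=(\Phi_1,\Phi_2,\Phi_3)$ over $F$. Write $u=(u^{(1)},u^{(2)},u^{(3)})$ for the three components of $u$. Put $\nu_u:=\alpha_u\cdot\lambda$ and $\mu:=\alpha_0\cdot\lambda$, so that $\nu_u$ and $\mu$ range over $\Lambda$. At $\eps=0$ we have
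\begin{align*}
\Phi_1&=\sum_{i=1}^w(2b_i-1)c_i\,\omega_i\eta_i+\sum_{u\in\mathcal A}\nu_uu^{(1)}-g\xi-\mu z,\\
\Phi_2&=(\xi-\sigma)e+\sum_{u\in\mathcal X}\nu_uu^{(2)},\\
\Phi_3&=\xi'+\sum_{u\in\mathcal X}\nu_uu^{(3)}.
\end{align*}

This map is affine in the remaining unknowns, and we check that it is surjective. By (P1), $\Phi_2$ can be given any value. Without changing that value, we may add any element of $K$ to $\xi$ and adjust the $\nu_u$ with $u\in\mathcal X$ accordingly. Since $2b_i-1=\pm1$, the first two sums in $\Phi_1$ together range over $E+\Lambda Z=T$. By \eqref{eq:onto}, $\Phi_1$ can therefore be given any value as well. Finally, $\Phi_3$ is adjusted by means of $\xi'$.

In particular, $\Phi$ has a zero with $\eps=0$. At such a zero, $\Phi_2=0$ gives $\xi-\sigma\in K$, and then $\Phi_1=0$ gives
\[
\mu z+g\sigma\in T+gK .
\]
By (P3), this forces $\mu\ne0$.

Apply Lemma \ref{lem:lift} to $\Phi$ and to the function $\tilde\mu:=\alpha_0\cdot\tl$. We obtain $F$-rational values of the unknowns with $R=0$, $\eps\ne0$ and $\tilde\mu\ne0$. Then $\eps^3\tilde\mu$ is a non-zero element of $\tilde\Lambda$, and $\eps^3\tilde\mu v\in\tilde\Lambda V$. Since $\dim\tilde\Lambda\le\rho$, the subspace $V$ reaches $v$.
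\end{proof}

\begin{remark}
The hypothesis $\rho\nmid mj$ enters through the inequality $r\le\rho$. If $\rho\mid mj$, then $d=0$ and $r=\rho+1$. The left-hand side of \eqref{eq:onto} then has dimension at most $m-1$, and the argument breaks down.
\end{remark}

\section{Conclusion}

We collect the results. Let $2\le\rho\le\min\{k,m\}$, and let $q$ be sufficiently large in terms of $m$ and $\rho$. By Theorem \ref{thm:plusone},
\[
\left\lceil\frac{mk}{\rho}\right\rceil-m+\rho\ \le\ \sat(k,\rho)\ \le\ \left\lceil\frac{mk}{\rho}\right\rceil-m+\rho+1 .
\]
If moreover $m\ge5\rho^3\lceil\log_2m\rceil^2$, then Theorem \ref{thm:main} and Corollary \ref{cor:coprime} give
\begin{align*}
\sat(k,\rho)&=\left\lceil\frac{mk}{\rho}\right\rceil-m+\rho &&\text{for all $k$ with $\rho\nmid mk$},\\
\sat(k,\rho)&=\left\lceil\frac{mk}{\rho}\right\rceil-m+\rho &&\text{for all $k$, if $\gcd(m,\rho)=1$},\\
\sat(3,2)&=\frac{m+5}{2} &&\text{for $m$ odd}.
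\end{align*}

Three questions remain open here. First, when $\rho\mid mk$ and $\rho\nmid k$, both values allowed by Theorem \ref{thm:plusone} occur \cite{BBB,Zul}, and we do not decide between them. Second, we have not optimised condition \eqref{eq:hyp}, and we do not know how far it can be weakened. Third, the proof gives no explicit value of $q_0(m,\rho)$ and says nothing about a fixed $q$ as $m$ grows.

\end{document}
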